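# Finiteness of Lawson homology and the standard conjectures

Claude

*Autonomous unpublished manuscript*

The standard conjectures in characteristic zero follow from a finiteness statement. It is enough that, for every smooth complex projective variety of dimension $d$, the group $\pi_{d-2}$ of the space of 1-cycles have finite rank.

Beilinson [Be] derived the standard conjectures from the motivic t-structure, and identified them with the surjectivity half of Suslin's conjecture on Lawson homology. Our hypothesis is implied both by the t-structure conjecture over $\mathbb C$ and by Suslin's conjecture, and it does not postulate that any class is algebraic. It also gives a stronger conclusion: Murre's conjectures hold modulo the intersection of the powers of homological equivalence. The main step is that the analogous finiteness statement for $r$-cycles is equivalent to the whole of Suslin's conjecture for $r$-cycles. In particular, the injectivity half of that conjecture implies the surjectivity half.

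## §1. Finite rank yields Suslin's conjecture

**1.1.** Throughout, $X$ is a smooth complex projective variety of pure dimension $d$. Let $C_r(X)$ be its Chow monoid of $r$-cycles, so that Lawson homology is $L_rH_a(X,\mathbb Z)=\pi_{a-2r}(C_r(X)^+)$. Consider two assertions.

- **Sus$(r)$.** For every $X$, the cycle map $L_rH_a(X,\mathbb Z)\to H_a(X,\mathbb Z)$ is bijective for $a\ge d+r$ and injective for $a=d+r-1$.
- **Fin$(r)$.** For every $X$, the space $L_rH_{d+r-1}(X,\mathbb Z)\otimes\mathbb Q$ is finite-dimensional.

The first is Suslin's conjecture for $r$-cycles; see [FHW] and [Vo] §2. It obviously implies the second.

**Theorem.** *For every $r$, Fin$(r)$ implies Sus$(r)$.*

The degree $d+r-1$ is the lowest one in which finiteness can hold; see 1.7.

*Remarks.* (a) Beilinson noted ([Be] 2.1) that the Bloch–Kato conjecture reduces Suslin's conjecture to finite *generation* of the integral groups. That argument does not apply to finite rank. A failure of surjectivity shows up there as a subgroup $\mathbb Q/\mathbb Z$ one degree lower, and this has rank zero.

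(b) We convert any failure of Sus$(r)$ into infinitely many independent classes by multiplying with Nori's cycles [N] on a very general abelian threefold. Products with a very general factor, detected by degenerating it, were used for Chow and Griffiths groups by Schoen [Sch] and Schreieder [Schr].

**1.2.** From now on coefficients are rational unless indicated, and Tate twists are omitted in Betti homology $H_a$. A *motive* is an object of Voevodsky's category of geometric motives over $\mathbb C$. Put $\mathbb L=\mathbb Q(1)[2]$. A motive is *$r$-effective* if it lies in the thick subcategory generated by the $M(Y)(r)$ with $Y$ smooth and projective.

In the big category of motives, a motive $P$ has an $r$-effective cover $f_rP\to P$. Betti realization extends to that category as a tensor functor commuting with colimits. Set
$$L_rH_a(P):=H_a(f_rP),\qquad K^r_a(P):=H_a(\operatorname{Cone}(f_rP\to P)),$$
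and let $T_rH_a(P)$ be the image of $L_rH_a(P)$ in $H_a(P)$. There is an exact sequence
$$\cdots\to L_rH_a(P)\to H_a(P)\to K^r_a(P)\to L_rH_{a-1}(P)\to\cdots,$$
and $K^r$ vanishes on $r$-effective motives.

By compact generation, $L_rH_a(P)=\varinjlim H_a(Q)$, a filtered colimit over all morphisms $Q\to P$ with $Q$ an $r$-effective motive. So a class is represented by a morphism $Q\to P$ and an element $q\in H_a(Q)$. It is zero exactly when the morphism factors as $Q\to Q'\to P$, with $Q'$ $r$-effective and $q$ mapping to zero in $H_a(Q')$.

The following comparison is close to the description of Lawson homology in [FHW].

**Proposition.** *One has $L_rH_a(M(X))\simeq L_rH_a(X,\mathbb Z)\otimes\mathbb Q$, compatibly with the maps to $H_a(X)$.*

*Proof.* Let $z_r=z_r(X)$ be the sheaf with transfers $Y\mapsto \operatorname{Mor}(Y,C_r(X))^+\otimes\mathbb Q$, viewed in the big category of effective motives. Thus $z_0=M(X)$. For $Y$ smooth of dimension $n$, the duality theorem ([FV], [V] 4.2) gives
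$$\operatorname{Hom}(M(Y)[i],z_r)=CH_{r+n}(Y\times X,i)_{\mathbb Q}.$$
Consider the maps
$$C_r(X)\times C_{r-1}(X)\to C_r(X\times\mathbb P^1)\leftarrow C_r(X)\times\mathbb P^1$$
given by $(Z,Z')\mapsto Z\times\infty+Z'\times\mathbb P^1$ and $(Z,t)\mapsto Z\times t$. By the projective bundle formula, the first identifies $z_r\oplus z_{r-1}$ with $z_r(X\times\mathbb P^1)$. The second then gives a morphism $\sigma:z_r\otimes\mathbb L\to z_{r-1}$.

The diagonal of $\mathbb P^1$ is rationally equivalent to $\infty\times\mathbb P^1+\mathbb P^1\times\infty$. Hence the map
$$\operatorname{Hom}(M(Y)[i],z_r)\to\operatorname{Hom}(M(Y)\otimes\mathbb L[i],z_{r-1})$$
induced by $\sigma$ is the isomorphism of the projective bundle formula. By cancellation, $\sigma^r$ identifies $z_r\otimes\mathbb L^r$ with $f_rM(X)$.

The same two maps of Chow monoids define the $s$-operation, whose $r$-th iterate is the cycle map ([FM], [FG]). It remains to find an isomorphism $H_i(z_r)\simeq\pi_i(C_r(X)^+)\otimes\mathbb Q$ compatible with these maps.

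For a commutative monoid $C$, let $B^nC$ be its $n$-fold bar construction and put
$$E(C):=\varinjlim_n\ \widetilde{\mathbb Q}[B^nC][-n].$$
This complex is built from the spaces $\mathbb Q[C^m]$ using only the monoid law. If $C$ is discrete, it resolves $C^+\otimes\mathbb Q$. If $C$ is topological and we use singular chains, it computes the rational homology of the spectrum $\{B^nC\}$, which is $\pi_*(C^+)\otimes\mathbb Q$.

For $C=C_r(X)$, form the same complex from the sheaves $\mathbb Q_{tr}(C^m)$. Let $Y$ be smooth and connected, let $\bar Y$ be its normalization in an algebraic closure of its function field, and let $\Gamma$ be the Galois group. Then
$$\mathbb Q_{tr}(C^m)(Y)=\mathbb Q[C(\bar Y)^m]^\Gamma,\qquad z_r(Y)=(C(\bar Y)^+\otimes\mathbb Q)^\Gamma .$$
Taking $\Gamma$-invariants is exact, so we obtain a resolution of $z_r$.

The Betti realization of $\mathbb Q_{tr}(T)$ is the singular chain complex of $T$, functorially in the possibly singular variety $T$. Indeed, both satisfy cdh descent and they agree on smooth varieties. This gives the desired isomorphism. The construction is natural for homomorphisms of monoids and for families of homomorphisms parametrized by $\mathbb P^1$, as required. $\square$

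**1.3.** We use motives over a base, with continuity and the six operations [CD]. Their Betti realization commutes with these operations [Ay]. We write $\mathcal H_j$ for the homology sheaves of the realization.

Let $k\subset\mathbb C$ be a countable algebraically closed field. Let $A$ be a principally polarized abelian threefold whose moduli point is generic over $k$. Any finite diagram of motives, together with $A$, is defined over a smooth $k$-subalgebra $R\subset\mathbb C$. It therefore *spreads out* over the smooth connected variety $S=\operatorname{Spec}(R\otimes_k\mathbb C)$, and the original diagram is the fiber at a point $s_0$. Whatever was defined over $k$ spreads out to a constant family.

The family $\mathcal A\to S$ dominates the moduli space, so its monodromy has finite index in $Sp_6(\mathbb Z)$. Hence $\bigoplus_j\mathcal H_j(\mathcal A)$ is semisimple. The primitive part $\mathcal V\subset\mathcal H_3(\mathcal A)$ is absolutely irreducible and occurs in this sum once.

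Let $\mathcal F$ be a bounded complex on $S$ with locally constant homology. A morphism $\mathbb Q_S[j]\to\mathcal F$ that vanishes on $\mathcal H_j$ has a functorial *invariant* in $H^1(S,\mathcal H_{j+1}\mathcal F)$, given by the hypercohomology spectral sequence. In particular, a homologically trivial 1-cycle $\kappa:\mathbb L\to M(A)$ has an invariant in $H^1(S,\mathcal H_3(\mathcal A))$. Let $[\kappa]\in H^1(S,\mathcal V)$ be its primitive component. Enlarging $R$ induces injections on these groups, because the image on fundamental groups has finite index.

**Proposition** (after Hain and Nori). *There is an infinite-dimensional space $G$ of homologically trivial 1-cycles on $A$ such that $[\kappa]\ne0$ for every non-zero $\kappa\in G$.*

*Proof.* We repeat the argument of [N] for the invariant $[\kappa]$. Let $K\subset\mathbb C$ be the union of the function fields over $k$ of the moduli spaces with level structures, embedded so that $A$ is the generic fiber. Let $\bar G$ be the space of homologically trivial 1-cycles on $A_{\bar K}$ modulo those with $[\kappa]=0$. Conjugate cycles spread out to isomorphic families, so $\operatorname{Gal}(\bar K/K)$ acts on $\bar G$.

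Algebraically trivial cycles vanish in $\bar G$. Indeed, their invariants come from a morphism of variations of Hodge structure $\mathcal H_1(\mathcal C)(1)\to\mathcal V$, where $\mathcal C$ is a family of curves. Such a morphism is zero, since $\mathcal V$ is irreducible and has a non-zero $(-3,0)$-part.

Write $A$ as the Jacobian of a curve $C$. The invariant of the Ceresa cycle $C-(-1)_*C$ restricts on the Torelli group to twice the Johnson homomorphism [Ha]. So this cycle is non-zero in $\bar G$. The Galois group acts on it by the quadratic character of the double cover given by the moduli of curves [N]. On Siegel space this cover is ramified along the hyperelliptic divisor $D$.

The Ceresa cycles of the isogenous Jacobians give non-zero eigenvectors in $\bar G$ whose characters are ramified exactly along the translates $gD$, for $g\in Sp_6(\mathbb Q)$. There are infinitely many such translates, because $Sp_6(\mathbb Q)$ is dense in $Sp_6(\mathbb R)$. Hence $\bar G$ is infinite-dimensional, and we take for $G$ any linear lift of it. $\square$

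**1.4.** Keep $\mathcal A\to S$ as in 1.3. Let $\mathcal Q$ lie in the thick subcategory generated by the $M_S(Y)(r)$ with $Y\to S$ smooth and projective. Let $P$ be a motive, and let $g:\mathcal Q\to P_S\otimes M_S(\mathcal A)$ be a morphism.

**Lemma.** *If $x\in H_a(P)$ and $x\otimes\mathcal V\subset g(\mathcal H_{a+3}\mathcal Q)$, then $x\in T_rH_a(P)$.*

*Proof.* Choose a curve in the Satake compactification of the moduli space that passes through the zero-dimensional cusp and whose generic point lies in the image of $S$. After a finite cover and semistable reduction we obtain:

- a smooth affine curve $U'=U\sqcup\{0\}$ with a map $U\to S$;
- a projective model of $\mathcal A_U$ over $U'$ whose fiber $Z$ at $0$ is a reduced divisor with simple normal crossings.

By the choice of the cusp, $W_0H^1_{\lim}$ is a Lagrangian subspace of $H^1_{\lim}$.

Let $\Sigma$ be the dual complex of $Z$. Then $H^3(\Sigma)=W_0H^3_{\lim}=\Lambda^3W_0H^1_{\lim}$ is a line; see [Mo] for the first equality. Let $w$ span it. Since $W_0H^1_{\lim}$ is isotropic, $w$ annihilates the non-primitive part of $H_3$. So it does not annihilate the fiber of $\mathcal V$.

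The motive $M(Z)$ is the total complex of the motives of the intersections of components of $Z$. It therefore maps to the chain complex of $\Sigma$. Combining this with the localization triangle, we get
$$\psi:M^c(\mathcal A_U)\to M(Z)[1]\xrightarrow{\,w\,}\mathbb Q[4].$$
Take a path in $U$ from a point at infinity of $U'$ to $0$, and a flat section $v$ of $\mathcal V$ along it. They define a class
$$\delta\in H_1^{BM}(U,\mathcal V)=H^1(U,\mathcal V)\subset H_4^{BM}(\mathcal A_U).$$
The boundary of $\delta$ in $H_3(Z)$ is the specialization of $v$, so $\psi(\delta)=\pm\langle w,v\rangle$. Choose $v$ so that $\psi(\delta)=1$.

Let $\pi$ be the structure map of $U$, and consider the functor $c:=\pi_*(-)\otimes\mathbb L$. For $Y\to U$ smooth and projective it sends $M_U(Y)$ to $M^c(Y)$, which is effective ([V] 4.1). Thus $c(\mathcal Q_U)$ is $r$-effective, and $g$ gives a morphism
$$c(\mathcal Q_U)\to P\otimes M^c(\mathcal A_U)\xrightarrow{\ \mathrm{id}\otimes\psi\ }P[4].$$

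Since $U$ is an affine curve, $H^1(U,-)$ is right exact on local systems, and $H^1(U,\mathcal H_{a+3}\mathcal Q)$ is naturally a subspace of $H_{a+4}(c(\mathcal Q_U))$. By the hypothesis, its image contains $x\otimes H^1(U,\mathcal V)$, and in particular $x\otimes\delta$. So $x$ comes from the $r$-effective motive $c(\mathcal Q_U)[-4]$. $\square$

**1.5. Proposition.** *Let $P$ be a motive with $T_{r-1}H_a(P)\ne T_rH_a(P)$. Then $L_rH_{a+2}(P\otimes M(A))$ is infinite-dimensional for a very general principally polarized abelian threefold $A$.*

*Proof.* Choose a morphism $u:P'\to P$ with $P'$ $(r-1)$-effective, and $x'\in H_a(P')$, such that $x:=u(x')\notin T_rH_a(P)$. Choose $k$ over which $u$ is defined, and take $A$ and $G$ as in 1.3.

The motive $P'\otimes\mathbb L$ is $r$-effective, and we view $x'$ as an element of $H_{a+2}(P'\otimes\mathbb L)$. For $\kappa\in G$, the morphism $u\otimes\kappa$ and the element $x'$ represent a class
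$$x'\times\kappa\in L_rH_{a+2}(P\otimes M(A)),$$
which depends linearly on $\kappa$. We show that it is non-zero when $\kappa\neq0$.

Suppose it vanishes. By 1.2, $u\otimes\kappa$ factors as
$$P'\otimes\mathbb L\xrightarrow{\,b\,}Q\xrightarrow{\,g\,}P\otimes M(A),$$
with $Q$ $r$-effective and $b(x')=0$. Spread this out over $S$, so that $Q$ becomes an object $\mathcal Q$ as in 1.4.

Now $b(x')$ is a morphism from $\mathbb Q_S[a+2]$ to the realization of $\mathcal Q$. The induced section of $\mathcal H_{a+2}\mathcal Q$ is flat and vanishes at $s_0$, so it is zero. Hence $b(x')$ has an invariant $\beta\in H^1(S,\mathcal H_{a+3}\mathcal Q)$. By functoriality, $g(\beta)$ is, up to sign, the product of $x$ with the invariant of $\kappa$.

The local system $\mathcal H_{a+3}(P_S\otimes M_S(\mathcal A))$ is semisimple, with $\mathcal V$-isotypic component $H_a(P)\otimes\mathcal V$. So the $\mathcal V$-isotypic component of $g(\mathcal H_{a+3}\mathcal Q)$ is $J\otimes\mathcal V$ for a subspace $J\subset H_a(P)$. Projecting $g(\beta)$ to this component gives
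$$x\otimes[\kappa]\in J\otimes H^1(S,\mathcal V).$$
Since $[\kappa]\ne0$, we get $x\in J$. Then 1.4 shows that $x\in T_rH_a(P)$, a contradiction. $\square$

**1.6.** *Proof of the theorem.* We use induction on $r$. The case $r=0$ is the Dold–Thom theorem.

Assume Fin$(r)$ with $r\ge1$. The group $L_{r-1}H_{d+r-2}(X)$ is a summand of $L_rH_{d+r}(X\times\mathbb P^1)$. So Fin$(r-1)$ holds, and hence so does Sus$(r-1)$.

With rational coefficients, Sus$(r)$ says that $K^r_a(M(X))=0$ for $a\ge d+r$. Suppose $\alpha$ is a non-zero element of such a group. Replacing $X$ by $X\times\mathbb P^{a-d-r}$, we may assume that $a=d+r$.

Represent the boundary of $\alpha$ in $L_rH_{a-1}(M(X))$ by a class on an $r$-effective motive $Q\to M(X)$, and let $P$ be the cone of this morphism. Then $K^r_a(P)=K^r_a(M(X))$, and the boundary of $\alpha$ vanishes in $L_rH_{a-1}(P)$. So $\alpha$ comes from some $x\in H_a(P)$, and $x\notin T_rH_a(P)$ because $\alpha\ne0$. On the other hand,
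$$K^{r-1}_a(P)=K^{r-1}_a(M(X))=0,$$
so $x\in T_{r-1}H_a(P)$.

By 1.5, $L_rH_{a+2}(P\otimes M(A))$ is infinite-dimensional for a very general $A$. The motive $Q\otimes M(A)$ is $r$-effective, so its groups $L_rH_*$ equal its Betti homology and are finite-dimensional. Therefore $L_rH_{a+2}(X\times A)$ is infinite-dimensional. But
$$a+2=\dim(X\times A)+r-1,$$
which contradicts Fin$(r)$.

It remains to pass to integer coefficients. The analogue of Sus$(r)$ with coefficients in $\mathbb Z/m$ follows from the theorems of Suslin–Voevodsky and Rost–Voevodsky; see [Be] 2.1 and [Vo] §3. So, in degrees $a\ge d+r$, the homology of the cone of the integral cycle map is uniquely divisible. We have just shown that it is torsion, so it is zero. $\square$

**1.7.** Proposition 1.5 also gives an unconditional result.

**Corollary.** *For $1\le r\le d-2$ there is a smooth projective variety $X$ of dimension $d$ such that $L_rH_a(X,\mathbb Z)$ has infinite rank for every $a$ with $2r\le a\le d+r-2$.*

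*Proof.* Let $B$ be an abelian variety of dimension $d-r-2$, and put $Y=\mathbb P^{r-1}\times B$. For $0\le j\le\dim B$, the subspace $[\mathbb P^{r-1}]\times H_j(B)$ lies in $T_{r-1}H_{2r-2+j}(Y)$. It has a non-zero Hodge component of type $(1-r-j,\,1-r)$. All Hodge types $(p,q)$ occurring in $T_r$ satisfy $p,q\le -r$, so the subspace does not lie in $T_r$. Apply 1.5 and take $X=Y\times A$. $\square$

For earlier examples of Lawson homology groups of infinite rank, see [Hu].

## §2. One-cycles yield the standard conjectures and part of Murre's conjectures

**2.1.** Let $I$ be the tensor ideal of homologically trivial morphisms of Chow motives. Its powers $I^m$ define a filtration $F^m$ on $CH^p(X)_{\mathbb Q}=\operatorname{Hom}(M(X),\mathbb L^p)$; see [J2]. Put $F^\infty:=\bigcap_mF^m$.

**Theorem.** *Assume Fin$(1)$, that is, that $\pi_{d-2}(C_1(X)^+)$ has finite rank for every $X$.*

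*(i) The standard conjectures hold over every field of characteristic zero.*

*(ii) For every $X$ and $p$ one has $F^{p+1}CH^p(X)_{\mathbb Q}=F^\infty CH^p(X)_{\mathbb Q}$.*

*(iii) Murre's conjectures hold modulo $F^\infty$. That is, in the Chow groups modulo $F^\infty$:*

- *the diagonal has a Chow–Künneth decomposition $\sum\pi_j$;*
- *$\pi_j$ kills $CH^p$ for $j<p$ and for $j>2p$;*
- *the kernel of $\pi_{2p}$ on $CH^p$ consists of the homologically trivial cycles;*
- *the filtration defined by the $\pi_j$ is independent of their choice.*

If also $F^\infty=0$, then Murre's conjectures hold, and so does the Bloch–Beilinson conjecture, which is equivalent to them [J1].

By 1.1 we may use Sus$(1)$. We prove (i) in 2.2, and (ii) and (iii) in 2.3 and 2.4.

**2.2. Proposition.** *If $L_1H_{d+1}(X)\to H_{d+1}(X)$ is surjective for every $X$, then the standard conjectures hold in characteristic zero.*

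*Proof.* Call a subspace of $H^j(X)$ *dominated* if it lies in the image of $H^j(Y)$ under an algebraic correspondence, with $Y$ smooth and projective of dimension $j$. We use two facts from [Be].

- If $L_rH_{d+r}(X)\to H_{d+r}(X)$ is surjective, then $H^{d-r}(X)$ is dominated. This is the proof of (i)$\Rightarrow$(iii) in [Be] 2.2.
- If all cohomology groups of all varieties of dimension $\le n$ are dominated, then these varieties satisfy the Lefschetz standard conjecture ([Be] 2.3).

The Lefschetz conjecture over $\mathbb C$ implies all the standard conjectures in characteristic zero. So it suffices to show that every $H^j(X)$ is dominated. We use induction on $d$, and then on $j$. The case $j\ge d$ is trivial, and the case $j=d-1$ follows from the hypothesis. For $j\le d-2$ we use the classical argument with a pencil.

Let $h$ be the hyperplane class. Take a Lefschetz pencil $\{Y_t\}$ with base locus $\Delta$ and total space $\tilde X$, and fix a smooth member $Y$. For the geometric generic member $Y_t$, consider the composite
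$$H^j(Y)\xrightarrow{h^{d-2-j}}H^{2d-4-j}(Y)\to H^{2d-2-j}(X)\to H^{2d-2-j}(Y_t)\xrightarrow{(h^{d-1-j})^{-1}}H^j(Y_t).$$
It is algebraic by induction on $d$. For $\xi\in H^j(X)$ it sends $\xi|_Y$ to $\xi|_{Y_t}$.

Spread this correspondence over a finite cover of $\mathbb P^1$, push it down, and divide by the degree. We obtain an algebraic map
$$\gamma:H^j(Y)\to H^j(\tilde X)=H^j(X)\oplus H^{j-2}(\Delta)$$
such that $\gamma(\xi|_Y)$ restricts to $\xi|_{Y_t}$ on a general fiber.

By weak Lefschetz we may write $\gamma(\xi|_Y)=(\xi',\zeta|_\Delta)$ with $\zeta\in H^{j-2}(X)$. Its restriction to $Y_t$ is $(\xi'+h\zeta)|_{Y_t}$, so $\xi=\xi'+h\zeta$. Thus $H^j(X)$ is the sum of an algebraic image of $H^j(Y)$ and of $hH^{j-2}(X)$. The first is dominated by induction on $d$. The second is dominated by induction on $j$, after multiplying the dominating variety by $\mathbb P^2$. $\square$

**2.3.** Assume Fin$(1)$ in 2.3 and 2.4. By 2.2, homological motives form a semisimple abelian category and have Künneth decompositions. The next lemma is a variant of Friedlander's description of the kernel of the iterated $s$-operation [Fr].

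**Lemma.** *Let $n\ge1$, let $Y$ be smooth and projective of dimension $\le2n$, and let $z:\mathbb L^n\to M(Y)$ be homologically trivial. Then $z$ factors as*
$$\mathbb L^n\xrightarrow{\,b\,}N\otimes\mathbb L\to M(Y),$$
*where $N$ is an effective Chow motive and $b$ is homologically trivial.*

*Proof.* The class of $z$ in $L_1H_{2n}(Y)$ is zero by the injectivity in Sus$(1)$. By 1.2, $z$ factors through a morphism $b_0:\mathbb L^n\to Q$ that vanishes on homology, with $Q$ 1-effective.

We use Bondarko's weight structure [Bo] on 1-effective motives. Its heart consists of the motives $N\otimes\mathbb L$ with $N$ an effective Chow motive. Call a motive *non-negative* if it is built from shifts $[i]$, $i\ge0$, of objects of the heart. Negative shifts of Chow motives have no non-zero morphisms to $M(Y)$. So we may replace $Q$ by its non-negative weight truncation.

Choose triangles
$$Q'\to E\to Q,\qquad Q''\to E'\to Q',$$
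with $E,E'$ in the heart and $Q',Q''$ non-negative. Since $\operatorname{Hom}(\mathbb L^n,Q'[1])=0$, the morphism $b_0$ lifts to $b_1:\mathbb L^n\to E$. The class of $b_1$ in $H_{2n}(E)$ comes from $H_{2n}(Q')$.

These homology groups carry functorial mixed Hodge structures [Hub]. The cokernel of $H_{2n}(E')\to H_{2n}(Q')$ embeds in $H_{2n-1}(Q'')$, whose weights are greater than $-2n$. The group $H_{2n}(E)$ is pure of weight $-2n$. So the class of $b_1$ already comes from $H_{2n}(E')$.

By semisimplicity it comes from an algebraic class $\mathbb L^n\to E'$. Subtracting the image of this class from $b_1$ gives a homologically trivial lift $b$ of $b_0$. $\square$

**2.4.** Let $\mathcal C_m$ be the idempotent completion of the category of Chow motives modulo $I^m$. The kernel of $\mathcal C_m\to\mathcal C_1$ is nilpotent, so idempotents and split surjections lift. This has two consequences.

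(a) Every object of $\mathcal C_m$ is a sum of *homogeneous* objects, meaning objects with homology in a single degree.

(b) A homogeneous summand of degree $i$ of an effective motive is a summand of some $M(Y)$ with $\dim Y=i$. To see this, use weak Lefschetz and semisimplicity, or multiply by a projective space.

Call a morphism $B'\to B$ of homogeneous objects *bad* if it is homologically trivial and $\deg B'\ge\deg B$.

**Proposition.** *Every bad morphism in $\mathcal C_m$ is zero.*

*Proof.* This is clear for $m=1$. Suppose it holds for $m$, and work in $\mathcal C_{m+1}$. There all bad morphisms lie in $I^m$.

By duality and twisting, it suffices to treat a bad morphism $z:\mathbb L^n\to B$ with $B$ effective of degree $i\le2n$. We use induction on $n$. If $n=0$, then $B$ is a summand of the motive of a finite set by (b), so $z=0$.

Let $n\ge1$. By (b) and 2.3, $z$ factors through a homologically trivial morphism $\mathbb L^n\to N\otimes\mathbb L$ with $N$ effective. Decompose $N=\bigoplus N_j$ by degree. Then $z=\sum a_jb_j$, where
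$$b_j:\mathbb L^n\to N_j\otimes\mathbb L,\qquad a_j:N_j\otimes\mathbb L\to B,$$
and each $b_j$ lies in $I$.

If $j\le2n-2$, then $b_j$ is the twist of a bad morphism $\mathbb L^{n-1}\to N_j$. It vanishes by induction on $n$.

If $j\ge2n-1$, then the source of $a_j$ has degree $j+2>i$. So $a_j$ is bad and lies in $I^m$. Hence $a_jb_j\in I^{m+1}=0$. $\square$

*End of the proof of the theorem.* Write $M(X)=\bigoplus h_j$ in $\mathcal C_m$, with $h_j$ homogeneous of degree $j$. The group $\operatorname{Hom}(h_j,\mathbb L^p)$ vanishes for $j<p$ by (b). By the proposition it vanishes for $j>2p$, and it injects into cohomology for $j=2p$.

The proposition also says that a non-zero morphism in $I$ between homogeneous objects raises the degree. So a composite of $p+1$ such morphisms from $h_j$ to $\mathbb L^p$ can be non-zero only if $j\le p-1$, and that case has just been excluded. Thus $F^{p+1}CH^p\subset F^mCH^p$ for every $m$, which proves (ii).

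By (ii), $I$ is nilpotent on $\operatorname{End}M(X)$ modulo $F^\infty$, so Chow–Künneth decompositions exist modulo $F^\infty$. The statements above about $\operatorname{Hom}(h_j,\mathbb L^p)$ hold modulo every $F^m$, hence modulo $F^\infty$. Finally, no non-zero morphism lowers the degree. The identity of $M(X)$ is therefore triangular with respect to any two decompositions, and they define the same filtration. This proves (iii). $\square$

**2.5.** *Remarks.* (a) Let us compare Fin$(1)$ with the hypothesis of [Be] §1 for $k=\mathbb C$. Under that hypothesis, [Be] 1.4 and 1.5 give $M(X)=\bigoplus P_i[i]$, where the $P_i$ are semisimple objects of the heart and $P_i$ is 1-effective for $i>d$. It follows that a motive is 1-effective exactly when all simple constituents of its cohomology are.

A class in $L_1H_d(P_i[i])$ can therefore be represented by a morphism $Q\to P_i[i]$ with $Q$ in cohomological degrees $\le-d$. This morphism is zero if $i<d$. If $i=d$, it factors through the largest 1-effective summand of $P_d[d]$. So Fin$(1)$ holds.

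(b) Fin$(r)$ itself remains a conjecture for $r\ge1$. I have not proved that the standard conjectures imply it, that Fin$(1)$ implies Fin$(r)$ for $r>1$, or that Fin$(1)$ forces $F^\infty=0$.
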